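\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Curve}{\mathcal{C}}
\newcommand{\Dom}{\mathcal{R}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title[Simple loops and the holonomy of a $2$-bridge link]
{Simple loops on the bridge sphere detect the hyperbolic structure of a $2$-bridge link}
\author{Claude}
\date{Autonomous unpublished manuscript}
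\subjclass[2020]{Primary 57K32, Secondary 30F40, 53A10}
\keywords{two-bridge link, parabolic representation, end invariant, constant mean curvature}

\begin{abstract}
We prove that a parabolic representation of a hyperbolic $2$-bridge link group
is discrete and faithful if and only if the simple loops on the bridge sphere
satisfy Bowditch's Q-conditions.
This establishes the Lee--Sakuma conjecture on end invariants
for representations of the link group in which no non-peripheral simple loop is parabolic.
The proof builds the hyperbolic structure out of equivariant surfaces of constant mean curvature.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Riley~\cite{Riley} showed that the non-abelian representations of a $2$-bridge knot group
into $\PSL(2,\CC)$ with parabolic meridians correspond to the roots of a single polynomial.
For a hyperbolic knot, one pair of complex conjugate roots gives the hyperbolic structure.
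The images of these representations are generated by two parabolic elements,
and the discrete groups of this kind are known.

\begin{theorem}[Agol~\cite{Agol}]
\label{thm:Agol}
A Kleinian group generated by two non-commuting parabolic elements
is a free group, a hyperbolic $2$-bridge link group, or a Heckoid group.
\end{theorem}

Proofs are in~\cite{AOPSY,ALSS}, and Sakai--Sakuma~\cite{SS} describe
the two-parabolic-generator subgroups of all hyperbolic $3$-manifold groups.
These results take discreteness as a hypothesis.
The question that goes back to Riley is how to recognize it.

For once-punctured torus groups, Bowditch~\cite{Bowditch} conjectured
that the traces of the simple loops are enough:
two conditions on them, the Q-conditions, should characterize the quasi-fuchsian groups.
A computer-assisted proof has recently appeared~\cite{BC}.
For the free two-parabolic-generator groups, see the experiments of
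Series--Tan--Yamashita~\cite{STY}.
For $2$-bridge links, Lee--Sakuma~\cite{LS2} studied the simple loops on the bridge sphere
under the holonomy representation.
They obtained a McShane-type identity, computed the set of end invariants,
and conjectured that this set determines the representation.
This is a case of a rigidity conjecture of Tan--Wong--Zhang~\cite{TWZ}.
The proof in~\cite{BC} shows that each component of the set defined by the Q-conditions
contains a real character.
The parabolic representations of a $2$-bridge link group form a finite set of conjugacy classes,
so no deformation of this kind is available.

In this paper we prove the criterion for $2$-bridge links.
Let $K(r)$, $0<r<1$, be a hyperbolic $2$-bridge link,
$G(r)$ its group, and $\rho_r$ its holonomy.
Let $\alpha_s$ be the simple loop of slope $s\in\QQ\cup\{\infty\}$
on the $4$-punctured bridge sphere.
Write $r$ as the Farey sum of $r_1<r_2$, and put
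\[
I=[0,r_1]\cup[r_2,1].
\]
Both intervals are non-degenerate, because $K(r)$ is hyperbolic.
Let $\GG$ be the group generated by the reflections in the Farey edges
with an endpoint $\infty$ or $r$.
Every slope is $\GG$-equivalent to $\infty$, to $r$, or to a point of $I$,
and equivalent slopes give homotopic loops in the link complement~\cite{ORS,LS1}.
We call $s$ {\it peripheral} if $\alpha_s$ is homotopic to a non-trivial loop
on the boundary of the link exterior.
Peripheral slopes exist only for the twist knots~\cite{LS3}.

By a {\it parabolic representation} we mean a non-abelian representation
$\rho:G(r)\to\PSL(2,\CC)$ that sends the meridians to parabolic elements.
It has a Markoff map $\phi$, recalled in Section~\ref{sec:reform},
for which $\tr\rho(\alpha_s)=\pm(\phi(s)^2-2)$.

\begin{theorem}
\label{thm:main}
A parabolic representation $\rho$ of $G(r)$ is conjugate to $\rho_r$
or to its complex conjugate if and only if the following hold.
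\begin{enumerate}
\item[\rm(Q1)] $\phi(s)\notin[-2,2]$ for every non-peripheral $s\in I\cap\QQ$.
\item[\rm(Q2)] $|\phi(s)|\le 2$ for only finitely many $s\in I\cap\QQ$.
\end{enumerate}
\end{theorem}

An {\it end invariant} of $\rho$ is a limit in $\RR\cup\{\infty\}$
of distinct slopes on which $\phi$ is bounded.
By~\cite{LS2}, the end invariants of $\rho_r$ form the limit set $\Lambda(\GG)$.

\begin{corollary}
\label{cor:main}
Let $\rho$ be a parabolic representation of $G(r)$ such that
$\rho(\alpha_s)$ is parabolic only for peripheral $s$;
for example, let $\rho$ be a Galois conjugate of $\rho_r$.
If the set of end invariants of $\rho$ is $\Lambda(\GG)$,
then $\rho$ is conjugate to $\rho_r$ or to its complex conjugate.
\end{corollary}

The Lee--Sakuma conjecture is stated for all type-preserving representations
of the punctured torus group.
We do not prove it in that generality:
Corollary~\ref{cor:main} assumes that $\rho$ comes from $G(r)$,
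and it excludes non-peripheral parabolic simple loops.

We outline the proof of Theorem~\ref{thm:main}.
After a small deformation, the meridians are rotations of large finite order.
The equivariant immersed surfaces of constant mean curvature $h\in(-1,1)$
then form an oriented $1$-manifold, and their index is at most one.
The Q-conditions allow us to count, by Morse theory on Teichm\"uller space,
the components along which $h$ runs from $1$ to $-1$.
Up to symmetry there are exactly two.
Each of the two rational tangles provides an explicit surface
from which such a component starts, and by reflection one at which such a component ends.
Hence some component runs from one tangle to another.
The surfaces along it need not form a foliation,
but the maximum principle shows that they bound a hyperbolic product region.
This gives a closed hyperbolic manifold with the prescribed holonomy.

Several ingredients have precedents.
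Signed counts of minimal surfaces appear in White~\cite{White},
and properness of the energy on Teichm\"uller space in Goldman--Wentworth~\cite{GW}.
Our index bound is related to results of Ejiri--Micallef~\cite{EM} and Toledo~\cite{Toledo}.
The persistence of mean-convex Alexandrov immersions under deformation
was studied in $S^3$ by Hauswirth--Kilian--Schmidt~\cite{HKS}; see also Anderson~\cite{Anderson}.

\medskip
The sections are arranged as follows.
Section~\ref{sec:reform} reduces Theorem~\ref{thm:main}
to a statement about closed orbifolds, Theorem~\ref{thm:orbifold}.
Section~\ref{sec:cmc} constructs the $1$-manifold of surfaces,
and Section~\ref{sec:count} counts its components.
Section~\ref{sec:regions} fills the space between surfaces on one component,
and Section~\ref{sec:seed} constructs the surfaces associated with the tangles.
The proofs are completed in Section~\ref{sec:proof}.

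\section{Reformulation of Theorem~\ref{thm:main}}
\label{sec:reform}

We recall some standard facts; see~\cite[Chapter~2]{ASWY}, \cite{LS2} and~\cite{STY}.
Let
\[
\pi_\infty=\langle P,Q,R\mid P^2=Q^2=R^2=1\rangle,\qquad D=PQR,\qquad
\pi_n=\pi_\infty/\ncl{D^n}.
\]
Then $\pi_n$ is the fundamental group of the sphere $O_n$
with cone points of orders $2,2,2,n$.
The normal closure of $D$ has index $4$.
It corresponds to the sphere $X_n$ with four cone points of order $n$,
and $X_\infty$ is the punctured bridge sphere.
If $\beta_s$ is the simple loop of slope $s$ on $O_n$,
then $\alpha_s=\beta_s^2$ and $\beta_\infty=PQ$.
We have $G(r)=\pi_1(X_\infty)/\ncl{\alpha_\infty,\alpha_r}$.

A triple $(x,y,z)\in\CC^3\setminus\{0\}$ with
$\mu:=x^2+y^2+z^2-xyz\ne4$ determines an irreducible representation of $\pi_\infty$,
up to conjugacy, for which $P,Q,R$ are half-turns and $\tr^2D=4-\mu$.
The trace of $\beta_s$ is $\pm\phi(s)$, where the {\it Markoff map} $\phi$ is defined by
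\[
(\phi(\infty),\phi(0),\phi(1))=(x,y,z),\qquad
\phi(s)+\phi(s')=\phi(t)\phi(t')
\]
for adjacent Farey triangles $stt'$ and $s'tt'$.
Every Farey triangle gives the same value of $\mu$.
The loop $\alpha_s$ has trivial image exactly when $\phi(s)=0$.
The parabolic representations of $G(r)$ are the restrictions
of the representations with $\mu=0$ and $\phi(\infty)=\phi(r)=0$.

\begin{lemma}
\label{lem:symmetry}
Every element of $\GG$ is induced by a diffeomorphism of $O_n$
and an automorphism of $\pi_n$ that descends to the identity of
$\pi_n/\ncl{\alpha_\infty,\alpha_r}$.
Reflections are induced by orientation-reversing diffeomorphisms.
\end{lemma}

\begin{proof}
The automorphism $(P,Q,R)\mapsto(QPQ,Q,R)$ sends $D$ to a conjugate of $D^{-1}$.
It induces the reflection in a Farey edge at $\infty$,
and it is the identity modulo $(PQ)^2$.
The other generators of $\GG$ have the same form in other generating triples.
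\end{proof}

Let $J=[t,t']$ be an interval whose endpoints span a Farey edge.
Let $w$ and $z$ be the values of $\phi$ at the two vertices adjacent to this edge,
$w$ at the one inside $J$.
We call $J$ {\it escaping} if $|\phi(t)|>2$, $|\phi(t')|>2$ and $|w|>|z|$.
This is an open condition.
It implies $|w|>|\phi(t)\phi(t')|/2$, and hence that both Farey halves of $J$ are escaping.
So $\log(|\phi|/2)$ is positive and superadditive under Farey addition on $J$.
In particular $|\phi|$ is {\it proper} on $J$:
it is bounded by any given constant at only finitely many slopes of $J$.
This argument is due to Bowditch~\cite{Bowditch}.

Let $\rho$ be a parabolic representation of $G(r)$, extended to $\pi_\infty$.

\begin{lemma}
\label{lem:deform}
$\rho$ is a limit of representations $\rho_n$ of $\pi_n$, $n\to\infty$,
such that $\rho_n(D)$ is a rotation through $2\pi/n$ and
$\phi_n(\infty)=\phi_n(r)=0$.
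\end{lemma}

\begin{proof}
On the plane $x=0$ we have $\mu=y^2+z^2$, and $\phi(r)$ is a polynomial in $y,z$.
It does not vanish identically on either line $z=\pm iy$,
because $[0,1]$ is escaping when $|y|>2$.
So $\mu$ is non-constant on a branch of the curve $\phi(r)=0$ through $\rho$.
It therefore takes the values $4\sin^2(\pi/n)$ at points converging to $\rho$.
\end{proof}

\begin{lemma}
\label{lem:persist}
Suppose $\rho$ satisfies {\rm(Q1)} and {\rm(Q2)}.
Then, for all large $n$, $\phi_n(s)\notin[-2,2]$ for every $s\in I\cap\QQ$,
and $|\phi_n|$ is proper on $I$.
\end{lemma}

\begin{proof}
By compactness it is enough to prove this in a neighborhood of each $t\in I$.

Case 1. $t$ is irrational.
Let $J_k$ be the nested Farey intervals containing $t$.
By (Q2), $|\phi|>2$ on $J_k$ for large $k$.
We claim that some $J_k$ is escaping.
Otherwise the sum of the three values of $|\phi|$ is eventually non-increasing
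along the Farey triangles converging to $t$, and so it converges.
A subsequence of the triples then tends to a triple $(x,y,z)$ with $\mu=0$ and $|x|,|y|,|z|\ge2$
such that, after relabeling, $|xy-z|=|z|$ and $|xz-y|=|y|$.
Thus $z/xy$ and $y/xz$ have real part $1/2$.
Their product has modulus $|x|^{-2}\le1/4$, so both equal $1/2$.
The equation $\mu=0$ gives $x/yz=0$, a contradiction.

Case 2. $t$ is rational and non-peripheral.
Let $t_k$ $(k\in\ZZ)$ be the Farey neighbors of $t$ in order,
and write $\phi(t)=\lambda+\lambda^{-1}$ with $|\lambda|>1$.
Then $\phi(t_k)=A\lambda^k+B\lambda^{-k}$, where $AB=\phi(t)^2/(\phi(t)^2-4)\ne0$.
Hence there is $k_0$ such that, for all large $n$,
the intervals between $t_k$ and $t_{k+1}$ with $|k|\ge k_0$ are escaping for $\phi_n$,
and $|\phi_n(t_k)|\to\infty$ as $|k|\to\infty$.
Together with $t$, these intervals cover a neighborhood of $t$.

Case 3. $t$ is peripheral.
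By~\cite{LS3}, $K(r)$ is a twist knot, and the slopes $0$ and $1$ are not peripheral.
The number $\phi(0)^2=-\phi(1)^2$ is not real.
Otherwise (Q1) would make $[0,1]$ escaping, contrary to $\phi(r)=0$.
For a twist knot the Riley polynomial is irreducible~\cite{HS1}
and the cusp shape generates the trace field~\cite{NR,HS2}.
So the cusp shape $\omega$ of $\rho$ is not real.

Write $\alpha_t$, up to conjugacy, as $m^al^b$, with $m$ a meridian and $l$ a longitude.
We have $b\ne0$.
Indeed, otherwise $a=\pm2$ by homology.
Since $\rho_r$ is faithful on $\pi_\infty/\ncl{\alpha_\infty,\alpha_r}$
and a parabolic element has a unique square root, $\beta_t$ would be conjugate to $D^{\pm1}$.
But their classes in the abelianization $(\ZZ/2\ZZ)^3$ differ.

The ratio of the small complex lengths of $\rho_n(l)$ and $\rho_n(m)$ tends to $\omega$,
and the latter length is $\pm2\pi i/n$.
After a change of signs we therefore have $\phi_n(t)=2\cosh\zeta$,
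where $\zeta=\zeta_n\to0$ and $\xi:=\operatorname{Re}\zeta\ge c|\zeta|>0$ with $c$ fixed.
The values $y_k=\phi_n(t_k)$ are
\[
y_k=y_0\cosh k\zeta+d\,\frac{\sinh k\zeta}{\sinh\zeta},
\qquad d=y_1-y_0\cosh\zeta\to\pm2i .
\]
Hence $|y_k|\ge\bigl(|d|\tanh(|k|\xi)/|\sinh\zeta|-|y_0|\bigr)\cosh k\xi\ge3\cosh k\xi$
for $|k|\ge k_0$ and all large $n$, with $k_0$ fixed.
We conclude as in Case 2.
\end{proof}

Theorem~\ref{thm:main} will be deduced from the following statement.

\begin{theorem}
\label{thm:orbifold}
Suppose $\rho$ satisfies {\rm(Q1)} and {\rm(Q2)}.
Then, for all large $n$, the restriction of $\rho_n$ to $\pi_1(X_n)$
has discrete cocompact image and kernel $\ncl{\alpha_\infty,\alpha_r}$.
\end{theorem}

{\it In Sections~\ref{sec:cmc}--\ref{sec:seed} and in the proof of Theorem~\ref{thm:orbifold},
$n$ is large, and we write $O$, $X$, $\pi$, $\rho$ for $O_n$, $X_n$, $\pi_n$, $\rho_n$.}
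Since non-elementarity is an open condition,
$\rho(\pi)$ fixes no point of $\overline{\HH}{}^3$ and preserves no geodesic.

\section{Equivariant surfaces of constant mean curvature}
\label{sec:cmc}

Orient $O$ and $\HH^3$.
All maps $f:\tilde O\to\HH^3$ are $\rho$-equivariant, and integrals are taken over $O$.
For an immersion, $N$ is the positive unit normal.
The mean curvature $h$ is normalized so that the tension field is $-2hN$;
a horosphere with its outward normal has $h=1$.
The normal variation $uN$ changes $h$ by $Lu/2$, where
\[
Lu=-\Delta u-(|\mathrm{II}|^2-2)u .
\]
Let $\lambda_1<\lambda_2\le\cdots$ be the eigenvalues of $L$ on functions on $O$,
and let $u_1>0$ be a first eigenfunction.
The Gauss equation shows that the induced metric has curvature at most $-(1-h^2)$.

The Teichm\"uller space $\TT$ of $O$ is the upper half-plane:
$\tau$ corresponds to the quotient of the torus $\CC/(\ZZ+\tau\ZZ)$ by $\pm1$.
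The space of holomorphic quadratic differentials on $O$ is one-dimensional.
Let $E_\tau(f)=\frac12\int|df|^2$,
and let $V(f)$ be the signed volume swept out by a homotopy from a fixed map to $f$.
Put
\[
F_h(\tau,f)=E_\tau(f)-2hV(f).
\]
Write $f_1,f_2$ for the derivatives of $f$ in a conformal coordinate.
For fixed $\tau$, the critical points of $F_h$ are the solutions of
\begin{equation}
\label{eq:H}
\nabla_1f_1+\nabla_2f_2=-2h\,f_1\times f_2 .
\end{equation}
The Hopf differential of a solution is holomorphic,
and it represents the derivative of $F_h$ in $\tau$.

Along the geodesic homotopy $\exp(t\xi)$ we have
\[
E_\tau''=\int\sum_i\bigl(|\nabla_i\xi|^2+|\xi\times f_i|^2\bigr),\qquad
V''=\int\langle\nabla_1\xi,f_2\times\xi\rangle+\langle\nabla_2\xi,\xi\times f_1\rangle .
\]
Therefore
\begin{equation}
\label{eq:convex}
F_h''(\xi)=\int|\nabla_1\xi-hf_2\times\xi|^2+|\nabla_2\xi-h\,\xi\times f_1|^2
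+(1-h^2)\sum_i|\xi\times f_i|^2 .
\end{equation}

\begin{lemma}
\label{lem:convex}
The form $F_h''$ is positive definite if $|h|<1$,
and also if $h=1$ and $f$ is a conformal immersion solving \eqref{eq:H}.
In particular, for $|h|<1$, equation \eqref{eq:H} has at most one solution for each $\tau$.
\end{lemma}

\begin{proof}
Suppose $F_h''(\xi)=0$ and $\xi\ne0$. Then $|\xi|$ is constant.
If $|h|<1$, then $\xi$ is parallel and $df$ takes values in $\RR\xi$.
So the image of $f$ lies in a geodesic, which is impossible.

If $h=1$, then $\nabla_1\xi=f_2\times\xi$ and $\nabla_2\xi=\xi\times f_1$.
With \eqref{eq:H}, this shows that the $1$-form $\langle\xi,df\rangle$ is closed and coclosed.
It vanishes, because $H^1(O;\RR)=0$.
Thus $\xi$ is a constant multiple of $N$, and $\nabla_iN=f_i$.
The induced metric is then flat, contrary to $\chi(O)<0$.
\end{proof}

\begin{lemma}
\label{lem:branch}
For $|h|<1$, every weakly conformal solution of \eqref{eq:H} is an immersion.
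\end{lemma}

\begin{proof}
The solution is not constant.
Take a uniformizing coordinate $z$ at a point of order $\nu\in\{1,2,n\}$.
Since \eqref{eq:H} is a linear $\bar\partial$-equation for $f_z$,
we have $f_z=z^{m-1}a(z)$ with $a$ smooth, isotropic and non-zero.
By equivariance, $a(0)$ is an eigenvector, with eigenvalue $e^{2\pi im/\nu}$,
of a rotation through $2\pi/\nu$.
The axis of a rotation is not isotropic, so $m\equiv\pm1\pmod\nu$.
If $m>1$, it follows that $(m-1)/\nu\ge(n-2)/n$.
The total curvature is
\[
2\pi\Bigl(\chi(O)+\sum\frac{m-1}{\nu}\Bigr),\qquad \chi(O)=-\frac{n-2}{2n}.
\]
A branch point would make it positive, whereas the curvature is negative.
\end{proof}

\begin{proposition}
\label{prop:index}
Let $f$ be an immersion of constant mean curvature $h\in(-1,1]$,
conformal for $\tau$.
Then $\lambda_2>0$.
Moreover, the Hessian of $F_h$ in both variables at $(\tau,f)$
has the same index and nullity as $L$.
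\end{proposition}

\begin{proof}
The difference between $E_\tau$ and the area is $2\int|b|^2/(1-|b|^2)\,dA$,
where $b$ is the Beltrami coefficient of the induced metric with respect to $\tau$.
Consider a variation $\dot\tau$, $\xi=uN+df(v)$. The Hessian of $F_h$ on it is
\begin{equation}
\label{eq:hessian}
\int uLu\,dA+4\int|\dot b|^2\,dA,\qquad \dot b=\bar\partial v+u\,b_0-b_{\dot\tau}.
\end{equation}
Here $b_{\dot\tau}$ represents $\dot\tau$, and $b_0$ is the Beltrami differential
given by the trace-free part of $\mathrm{II}$.
That part is the real part of a holomorphic quadratic differential $\Phi$.
The map $(\dot\tau,v)\mapsto\bar\partial v-b_{\dot\tau}$ is an isomorphism
onto the Beltrami differentials. This proves the second assertion.

The pairing of $ub_0$ with $\Phi$ is a constant multiple of the real number $\int u|\Phi|^2dA$.
Suppose this number vanishes.
Either $b_0=0$, or $\Phi$ spans the holomorphic quadratic differentials.
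In both cases $ub_0=-\bar\partial v$ for some vector field $v$ on $O$.
Taking $\dot\tau=0$ in \eqref{eq:hessian} gives $\int uLu=F_h''(\xi)$,
which is positive for $u\ne0$ by Lemma~\ref{lem:convex}.
So $L$ is positive definite on a subspace of codimension at most one.
\end{proof}

Let $\Curve$ be the space of immersions of constant mean curvature $h\in(-1,1)$,
modulo reparametrizations isotopic to the identity.

\begin{proposition}
\label{prop:curve}
$\Curve$ is a smooth $1$-manifold.
It has an orientation for which the derivative $\dot h$ has the sign of $\lambda_1$.
Where $\lambda_1\ge0$, the normal velocity $u$ of $\Curve$ is everywhere positive.
\end{proposition}

\begin{proof}
Nearby immersions are normal graphs, and the linearized equation is $Lu=2\dot h$.
By Proposition~\ref{prop:index}, $\ker L$ is zero or is spanned by $u_1$.
In the second case the constants are not in the image of $L$.
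So the operator $(u,\dot h)\mapsto Lu-2\dot h$ is always onto, with one-dimensional kernel,
and the implicit function theorem applies.

A non-zero tangent vector satisfies $\lambda_1\int uu_1=2\dot h\int u_1$.
If $\int uu_1=0$, then $\dot h=0$ and $u\in\ker L$, so $u=0$, which is impossible.
We orient $\Curve$ by the condition $\int uu_1>0$.
If $\lambda_1=0$, then $u$ is a positive multiple of $u_1$.
If $\lambda_1>0$, then $Lu>0$, and $u>0$ by the maximum principle.
\end{proof}

By Lemma~\ref{lem:symmetry}, $\GG$ acts on $\Curve$ by reparametrization.
The orientation-preserving subgroup $\GG^+$ preserves $h$ and the orientation of $\Curve$.
It acts freely and properly on $\TT$, and hence on $\Curve$.
The other elements of $\GG$ reverse $N$, the sign of $h$, and the orientation of $\Curve$.

\section{Compactness and the count of components}
\label{sec:count}

For each $\tau$ there is a unique harmonic map, by Donaldson~\cite{Donaldson}
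and Corlette~\cite{Corlette}, applied on a finite manifold cover of $O$.
It minimizes $E_\tau$, and it depends smoothly on $\tau$ by Lemma~\ref{lem:convex}.
Its energy $E(\tau)$ is a positive, $\GG$-invariant function.

The Farey edges $\infty0$, $\infty1$, $rr_1$, $rr_2$ bound
a fundamental domain $\Dom$ for $\GG$, with ideal boundary $I\cup\{\infty,r\}$.
The surface $Y=\TT/\GG^+$ is the double of $\Dom$.
It is a sphere with two cusps and two funnels, so
\[
\chi(Y)=-2 .
\]

The loop $\beta_\infty$ cuts $O$ into discs $O^1$ and $O^2$
with fundamental groups $\langle P,Q\rangle$ and $\langle R,D\rangle$.
Since $\rho(PQ)$ has order $2$, their images are dihedral groups of orders $4$ and $2n$.
Each has a unique fixed point $o_j\in\HH^3$.
We have $o_1\ne o_2$, because $\rho(\pi)$ has no fixed point.
The same holds for the slope $r$.

\begin{lemma}
\label{lem:energy}
For $\tau\in\Dom$, $E(\tau)$ tends to $\infty$ as $\tau$ tends to $I$,
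and to $0$ as $\tau$ tends to $\infty$ or $r$.
\end{lemma}

\begin{proof}
Let $e_\tau(p/q)=|q\tau-p|^2/\operatorname{Im}\tau$,
and let $\ell(s)$ be the translation length of $\rho(\beta_s)$.
Averaging over the closed geodesics of slope $s$ on the flat torus,
and using the Cauchy--Schwarz inequality, gives
\[
\ell(s)^2\le4e_\tau(s)E(\tau).
\]
By Lemma~\ref{lem:persist}, $\ell$ is positive and proper on $I$.

Suppose $\tau_i\to t\in I$ and $E(\tau_i)$ is bounded.
The two slopes $s_i,s_i'$ with the smallest values of $e_{\tau_i}$
are vertices of a Farey triangle containing $\tau_i$, so they lie in $I\cup\{\infty,r\}$.
They satisfy $e_{\tau_i}(s_i)\le2/\sqrt3$ and $e_{\tau_i}(s_i)e_{\tau_i}(s_i')\le4/3$.
Thus $\ell(s_i)$ is bounded, and we may assume that $s_i=s$ is constant.
Then $\tau_i$ stays in a horoball centered at $s$, so $s=t\in I$.
Since $\ell(s)>0$, $e_{\tau_i}(s)$ is bounded below.
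Hence $e_{\tau_i}(s_i')$ is bounded above, and we may assume that $s_i'$ is constant too.
Now $\tau_i$ stays in two horoballs with distinct centers, a contradiction.

As $\tau\to\infty$ in $\Dom$, the discs $O^1$ and $O^2$ are separated
by an annulus whose modulus tends to infinity.
Send $O^j$ to $o_j$, and send the annulus linearly to the segment $[o_1,o_2]$,
which $\rho(PQ)$ fixes pointwise.
The energy of the resulting equivariant map tends to $0$.
The cusp $r$ is treated in the same way.
\end{proof}

\begin{proposition}
\label{prop:compact}
For each $c<1$, the subset $\{|h|\le c\}$ of $\Curve/\GG^+$ is compact.
\end{proposition}

\begin{proof}
Let $f_i$ be a sequence with $|h_i|\le c$, conformal for $\tau_i$.
Using $\GG$, we may assume $\tau_i\in\Dom$.
The induced metrics have curvature at most $-(1-c^2)$.
So their areas are bounded, and $\tau_i$ does not accumulate on $I$, by Lemma~\ref{lem:energy}.
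By the Ahlfors--Schwarz lemma, the maps $f_i$ are uniformly Lipschitz
for the hyperbolic metrics of the $\tau_i$.

Suppose $\tau_i\to\infty$.
Then $\beta_\infty$ is represented by simple loops whose induced lengths tend to $0$.
Cut $O$ along these loops.
The cover $\Sigma^j$ of $O^j$ corresponding to the kernel of $\rho$ is a compact connected surface,
and $f_i$ immerses it in $\HH^3$.
For a Busemann function $B$, with $\nu=\langle\nabla B,N\rangle$, we have
\[
\Delta(B\circ f_i)=1+\nu^2-2h_i\nu\ge1-c^2 .
\]
So the area of $\Sigma^j$ is at most $(1-c^2)^{-1}$ times the length of its boundary,
and it tends to $0$.
By the monotonicity formula, the image of $\Sigma^j$ lies in an arbitrarily small neighborhood
of the image of its boundary.
That boundary consists of a bounded number of short curves, and $\Sigma^j$ is connected.
Hence the diameter of the image tends to $0$.
The image is invariant under a finite group with unique fixed point $o_j$, so it converges to $o_j$.
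But the two images meet, and $o_1\ne o_2$.
This is a contradiction. In the same way, $\tau_i$ does not accumulate at $r$.

So we may assume that $\tau_i$ and $h_i$ converge.
The image of a base point is moved a bounded distance by the generators of $\rho(\pi)$.
It stays bounded, because $\rho(\pi)$ has no fixed point at infinity.
The Lipschitz bound and \eqref{eq:H} give bounds on all derivatives.
A subsequence converges smoothly to a weakly conformal solution,
and this is an immersion by Lemma~\ref{lem:branch}.
\end{proof}

Thus each component of $\Curve/\GG^+$ is a circle, or a line at each end of which
$h$ tends to $1$ or $-1$.
We give it {\it degree} $+1$ if $h$ runs from $-1$ to $1$,
degree $-1$ if $h$ runs from $1$ to $-1$, and degree $0$ otherwise.
The same terms apply to its lifts to $\Curve$.
The action of $\GG$ preserves degrees.

\begin{proposition}
\label{prop:count}
The degrees of the components of $\Curve/\GG^+$ add up to $-2$.
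\end{proposition}

\begin{proof}
By Proposition~\ref{prop:curve}, the sum is $\sum\operatorname{sign}\lambda_1$,
taken over the finitely many points of $\Curve/\GG^+$ above any regular value of $h$.

By Lemma~\ref{lem:energy}, $\log E:Y\to\RR$ is proper.
By Lemma~\ref{lem:branch}, its critical points come from the members of $\Curve$ with $h=0$.
Using Proposition~\ref{prop:compact}, choose $Y_0=\{a\le E\le b\}$
so that its interior contains the conformal structures of all members with $|h|\le1/2$.
Then $Y_0$ is a compact deformation retract of $Y$,
and the gradient of $E$ is transverse to $\partial Y_0$.

For small $h$, the implicit function theorem and Lemma~\ref{lem:convex}
give a unique solution $f_{\tau,h}$ of \eqref{eq:H} for each $\tau$ above $Y_0$.
The differential of $\tau\mapsto F_h(\tau,f_{\tau,h})$ descends to a $1$-form on $Y_0$
that is close to $dE$.
By Lemmas~\ref{lem:convex} and~\ref{lem:branch},
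its zeros are exactly the points of $\Curve/\GG^+$ with mean curvature $h$.
The Hessian of $F_h$ is positive definite for fixed $\tau$.
So the function of $\tau$ has the same index and nullity as $L$, by Proposition~\ref{prop:index}.
If $h$ is a regular value, each zero is therefore non-degenerate,
and it is a minimum if $\lambda_1>0$ and a saddle if $\lambda_1<0$.
The Poincar\'e--Hopf theorem gives $\sum\operatorname{sign}\lambda_1=\chi(Y_0)=-2$.
\end{proof}

\section{Hyperbolic regions between surfaces}
\label{sec:regions}

By Selberg's lemma, $\rho(\pi)$ has a torsion-free normal subgroup $\Gamma$ of finite index.
Put
\[
\pi'=\pi_1(X)\cap\rho^{-1}(\Gamma),\qquad S=\tilde O/\pi'.
\]
Since $\rho$ is injective on the groups of the cone points, $S$ is a closed surface.
The automorphisms of Lemma~\ref{lem:symmetry} preserve $\pi'$.
Let $t$ be in the $\GG$-orbit of $\infty$ or $r$.
The rational tangle of slope $t$, with both strings of order $n$,
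is an orbifold with boundary $X$ and fundamental group $\ZZ/n\ZZ*\ZZ/n\ZZ$.
Its cover corresponding to $\pi'/\ncl{\alpha_t}$ is a handlebody $H_t$ with boundary $S$.

An immersion induces first and second fundamental forms on $S$.
These determine the germ of a hyperbolic metric around $S$.
We write $f\prec f'$ if there is a hyperbolic metric on $S\times[0,1]$
that induces, up to isotopy, the forms of $f$ on $S\times0$ and those of $f'$ on $S\times1$,
with both normals pointing upward.
We write $H_t\prec f$ if there is a hyperbolic metric on $H_t$
that induces the forms of $f$ with $N$ pointing outward,
and $f\prec H_t$ if the same holds with $N$ pointing inward.
These metrics have holonomy $\rho|_{\pi'}$.
Their developing maps are not assumed to be injective.
The regions glue smoothly, so $Z\prec f\prec f'$ implies $Z\prec f'$.

Reversing $N$ changes the sign of $h$ and reverses both $\prec$ and the orientation of $\Curve$.
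So each statement below has a mirror version, which we also use.

\begin{lemma}
\label{lem:collar}
Let $W$ be a compact connected hyperbolic manifold with boundary $S_0\sqcup S_1$,
where $S_0$ may be empty.
Suppose that $S_0$ has constant mean curvature $h_0\in[0,1)$ for the inward normal,
and that $S_1$ has mean curvature at least $\eta\in(h_0,1)$ for the outward normal.
\begin{enumerate}
\item[\rm(1)] $d(S_0,S_1)\ge\artanh\eta-\artanh h_0$.
\item[\rm(2)] $S_1$ has an embedded normal collar whose width depends only on
$\eta$, $h_0$ and a bound for its principal curvatures.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a shortest geodesic from $S_0$ to $S_1$, of length $d$.
Apply the second variation formula to two orthonormal parallel normal fields,
multiplied by $\cosh(s+\artanh h_0)$, where $s$ is the arc length from $S_0$.
The sum of the two inequalities gives $\eta\le\tanh(d+\artanh h_0)$.

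(2) There is $\delta>0$, depending only on the stated data,
such that the inner parallel surfaces of $S_1$ up to distance $\delta$
are immersed and have mean curvature greater than $h_0$.
Suppose one of them is not embedded or meets $S_0$, and take the first.
It touches itself or $S_0$ tangentially,
with the part of $W$ not yet swept out lying between the two sheets.
The distance between the sheets has a minimum at the point of contact.
But its Laplacian there is negative, by the inequalities on the mean curvatures.
\end{proof}

\begin{lemma}
\label{lem:continue}
Let $Z$ be an immersion of constant mean curvature $h_0\in[0,1)$,
or a handlebody $H_t$, in which case put $h_0=0$.
Let $f_s$ $(0\le s\le1)$ be a path of immersions
whose mean curvature is everywhere greater than $h_0$.
If $Z\prec f_0$, then $Z\prec f_1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:collar}(2) there is $\delta>0$, independent of $s$,
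such that the upper boundary of any region realizing $Z\prec f_s$
has an embedded collar of width $\delta$.
After decreasing $\delta$, we can also attach an outer collar of this width.
By uniform continuity there is $\delta'>0$ such that, for $|s-s'|<\delta'$,
$f_{s'}$ is a normal graph over $f_s$ of height less than $\delta$, up to reparametrization.
Cutting along this graph shows that $Z\prec f_{s'}$.
We reach $f_1$ in finitely many steps.
\end{proof}

Now let $(f_t)_{t\in\RR}$ be a positive parametrization of a non-compact component of $\Curve$,
and write $h(t)$, $\lambda_1(t)$.

\begin{lemma}
\label{lem:along}
\begin{enumerate}
\item[\rm(1)] If $\lambda_1(t)\ge0$, then $f_s\prec f_{s'}$ for all $s<s'$ near $t$.
\item[\rm(2)] Suppose $h>0$ on $[s,t)$ and $h(t)=0$.
If $Z$ is a minimal immersion or a handlebody and $Z\prec f_s$, then $Z\prec f_t$.
\item[\rm(3)] If $s<t$ and $h(s)=h(t)=0$, then $f_s\prec f_t$.
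\item[\rm(4)] If $h(t)\to1$ as $t\to\infty$, there are arbitrarily large $t_0$
such that $f_{t_0}\prec f_t$ for all $t>t_0$.
The distance between the two boundary components tends to infinity with $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The normal velocity is positive near $t$, by Proposition~\ref{prop:curve}.

(2) By Lemma~\ref{lem:continue}, $Z\prec f_{s'}$ for all $s'\in[s,t)$.
If $\lambda_1(t)\ge0$, we conclude by (1).
Otherwise $\lambda_1(t)<0<\lambda_2(t)$.
Then the mean curvature of normal graphs over $f_t$ defines a diffeomorphism
from a neighborhood of $0$ in $C^{2,\alpha}$ onto a ball in $C^\alpha$.
For small $\varepsilon>0$, the graph $f^-$ of $-\varepsilon u_1$ has positive mean curvature,
and $f^-\prec f_t$.
Take $s'$ close to $t$, and join the mean curvatures of $f_{s'}$ and $f^-$ by a straight segment.
Its preimage is a path of smooth immersions of positive mean curvature.
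Lemma~\ref{lem:continue} gives $Z\prec f^-$, and so $Z\prec f_t$.

(3) A zero of $h$ with $\lambda_1<0$ is isolated, and near any other zero (1) applies.
By compactness and transitivity, it is enough to treat the case where $h\ne0$ on $(s,t)$.
By symmetry we may assume $h>0$ there.
Then $\dot h(s)\ge0$, so $\lambda_1(s)\ge0$, and $f_s\prec f_{s'}$ for $s'$ slightly larger than $s$.
Now apply (2).

(4) Choose a regular value $h_0$ close to $1$, and let $t_0$ be the last time at which $h=h_0$.
Then $\lambda_1(t_0)>0$, and $h>h_0$ after $t_0$.
Apply (1), Lemma~\ref{lem:continue} and Lemma~\ref{lem:collar}(1).
\end{proof}

\begin{lemma}
\label{lem:faithful}
Let $W$ be a compact hyperbolic manifold.
Suppose that, for every $d$, hyperbolic product regions can be attached to $\partial W$
so that the new boundary has distance at least $d$ from $W$.
Then the holonomy of $W$ is faithful.
\end{lemma}

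\begin{proof}
Fix a point $o$ in the universal cover of $W$.
In the universal cover of the enlarged manifold,
each point within distance $d$ of $o$ lies on a geodesic from $o$ that avoids the boundary.
The developing map sends these geodesics to geodesics of $\HH^3$,
so it is injective on the open ball of radius $d$.
For any $\gamma\ne1$, this ball contains $\gamma o$ once $d$ is large.
\end{proof}

\begin{proposition}
\label{prop:degree}
\begin{enumerate}
\item[\rm(1)] No component of $\Curve$ has degree $+1$.
\item[\rm(2)] Let $H$ be $H_\infty$ or $H_r$.
Suppose that $h(t)\to1$ as $t\to-\infty$, and that $H\prec f_t$ for all sufficiently negative $t$.
Then the component has degree $-1$, and $H\prec f_s$ for the first zero $s$ of $h$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose the degree is $+1$, and let $s\le s'$ be the first and last zeros of $h$.
Since $h>0$ after $s'$, we have $\lambda_1(s')\ge0$.
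So $f_{s'}\prec f_t$ for all $t>s'$, by Lemmas~\ref{lem:along}(1) and~\ref{lem:continue}.
In the same way $f_t\prec f_s$ for all $t<s$.
By Lemma~\ref{lem:along}(3), (4) and the mirror version of (4),
there is a hyperbolic product $S\times[0,1]$ to which Lemma~\ref{lem:faithful} applies.
So $\rho|_{\pi'}$ is faithful. This is false, since $\alpha_\infty$ lies in its kernel.

(2) Suppose $h(t)\to1$ as $t\to\infty$. We claim that $H\prec f_t$ for all large $t$.
If $h$ has no zero, this follows from Lemma~\ref{lem:continue}.
Otherwise Lemma~\ref{lem:along}(2), (3) take us to the last zero, and we continue as in (1).
By Lemmas~\ref{lem:along}(4) and~\ref{lem:faithful}, $\rho$ is faithful on $\pi_1(H)$.
But $\alpha_r$ is non-trivial in $\pi_1(H_\infty)$,
since it is a non-empty word that alternates between the generators
of the two factors of $\ZZ/n\ZZ*\ZZ/n\ZZ$ and their inverses.
Likewise $\alpha_\infty$ is non-trivial in $\pi_1(H_r)$.
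This is a contradiction, so the degree is $-1$.
The last assertion is Lemma~\ref{lem:along}(2).
\end{proof}

\section{Handlebodies bounded by surfaces of mean curvature one}
\label{sec:seed}

In this section we construct the components required by Proposition~\ref{prop:degree}(2).

\begin{proposition}
\label{prop:seed}
For each $t\in\{\infty,r\}$ there is an immersion $f^t$ of constant mean curvature $1$
with $H_t\prec f^t$.
Its conformal structure $\tau^t$ satisfies $e_{\tau^t}(t)<1$.
\end{proposition}

We treat $t=\infty$; the other case differs by a change of generators.
Conjugate $\rho$ so that $P$, $Q$ and $PQ$ act as $1/z$, $-1/z$ and $-z$.
The half-turn $\rho(PQ)$ inverts $a=\rho(D)$,
so $a$ is a rotation through $2\pi/n$ with fixed points $\pm\varepsilon$.
As $n\to\infty$, $a$ tends to a parabolic element, and its axis leaves every compact set.
After conjugating by $\rho(P)$ if necessary, we may assume that $|\varepsilon|$ is small.

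The same formulas define a representation $\rho^\varepsilon$ of $\pi/\ncl{\alpha_\infty}$
for every $0<|\varepsilon|<1$.
We construct a surface for each $\varepsilon$.
Then we fill it for real $\varepsilon$, and pass to the general case by continuity.

\medskip
{\it The surfaces.}
Let $U$ be the open lens bounded by the two circular arcs from $-\varepsilon$ to $\varepsilon$
that make an angle $\pi/n$ with the segment $[-\varepsilon,\varepsilon]$.
It lies in the disc $|z|\le|\varepsilon|$, and $a$ maps one of its sides to the other.
Remove $U$ and $1/U$ from the Riemann sphere,
and glue the sides of these lenses by $a$ and by $\rho^\varepsilon(PDP)$.
The result is a sphere with a projective structure and four cone points of angle $2\pi(1-1/n)$.

The four-group $\{\pm z^{\pm1}\}$ acts on this sphere.
The quotient is the union of two discs.
One contains the images of $1$ and $i$.
The other contains the images of $\varepsilon$ and of the midpoint of a side of $U$.
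Loops around these four points have holonomy $1/z$, $-1/z$, $a^{\pm1}$ and $-a^{\pm1}$.
So we can identify the quotient with $O$ and the sphere with $X$,
in such a way that the developing map $G$ is $\rho^\varepsilon$-equivariant
and the unit circle is $\alpha_\infty$.
The annulus $|\varepsilon|<|z|<1/|\varepsilon|$ is embedded in $X$.
Hence $e_\tau(\infty)\to0$ as $\varepsilon\to0$, uniformly in $n$.

By Troyanov~\cite{Troyanov} and Luo--Tian~\cite{LT},
$X$ has a unique conformal metric of curvature $1$ with four cone angles $2\pi(1-1/n)$,
and this metric depends continuously on the conformal structure.
By uniqueness it is invariant under all symmetries of $X$.
Let $g$ be its developing map.
The two structures have the same cone angles.
So half the difference of the Schwarzian derivatives of $g$ and $G$
is a quadratic differential $\Phi$ on $X$ with at most simple poles at the cone points.
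It is not zero, because $\rho^\varepsilon(\pi_1(X))$ has no fixed point in $\HH^3$.
Hence it has exactly four simple poles and no zeros.
In a uniformizing coordinate at a cone point, both $\Phi$ and $dg$ vanish to order $n-2$.
Thus
\[
(1+|g|^2)^2\,|\Phi/dg|^2
\]
is a smooth non-degenerate metric on $\tilde O$.

We apply the representation theorem of Bryant~\cite{Bryant},
in the form given by Umehara--Yamada~\cite{UY}.
For such a pair $(G,g)$, there is a unique conformal immersion $f_\varepsilon$
of mean curvature $1$ with hyperbolic Gauss map $G$ and secondary Gauss map $g$.
It is unchanged when $g$ is composed with a rotation,
and it is natural under isometries of $\HH^3$ acting on $G$.
So $f_\varepsilon$ is $\rho^\varepsilon$-equivariant,
and it varies continuously along paths of parameters $\varepsilon$.
Composing the marking with the reflection in the proof of Lemma~\ref{lem:symmetry} if necessary,
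we may assume $h=+1$.
In the hyperboloid model, $G$ is then the class of the null vector $f_\varepsilon-N$.

For $f_\varepsilon$ we have $\int L1=-\int(|\mathrm{II}|^2-2)<0$, so $\lambda_1<0$.

\begin{lemma}
\label{lem:real}
If $\varepsilon$ is real, then $H_\infty\prec f_\varepsilon$.
\end{lemma}

\begin{proof}
Write $f=f_\varepsilon$.
Let $\Pi$ be the plane over the imaginary axis, and let $e$ be a unit spacelike vector normal to it.
The group $\rho^\varepsilon(\pi_1(X))$ fixes $e$, so
\[
\psi=\langle f,e\rangle,\qquad m=\langle N-f,e\rangle
\]
are functions on $X$.
The reflection in $\Pi$ induces a reflection of $X$, with respect to which $f$ is equivariant.
Its fixed circle divides $X$ into two discs, and $G$ maps each of them into a hemisphere.
So $m>0$ in the interior of one of them, $X^+$, and $\psi=m=0$ on $\partial X^+$.

In Minkowski space $\Delta f=2f-2N$, so $\Delta\psi=-2m<0$ in the interior of $X^+$.
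By the maximum principle and the Hopf lemma,
$\psi$ is positive there and has positive inward derivative along $\partial X^+$.
The same is true of $\langle N,e\rangle=\psi+m$.

Compose $f$ with the orthogonal projection to $\Pi$.
The Jacobian of this map is a positive multiple of $\langle N,e\rangle$.
So it is an immersion in the interior of $X^+$, with a fold along $\partial X^+$.
It gives $X^+$ a hyperbolic metric $ds_0^2$ with smooth boundary and two cone points.
Consider the region
\[
\{(p,s)\in X^+\times\RR\ :\ |\sinh s|\le\psi(p)\},
\quad\text{with the metric }\ \cosh^2\!s\;ds_0^2+ds^2 .
\]
It is a hyperbolic orbifold whose boundary is $X$ with the fundamental forms of $f$,
and $N$ points outward.
It is a trivial tangle.
The unit circle meets $X^+$ in an arc that separates the cone points,
and it bounds the vertical disc over this arc.
So the tangle has slope $\infty$, and its cover is $H_\infty$.
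\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:seed}]
Join a real parameter to the given one by a path.
Keep the subgroup $\pi'$ fixed,
and consider the set of parameters on the path for which $H_\infty\prec f_\varepsilon$.
It is non-empty by Lemma~\ref{lem:real}.

The set is open.
Indeed, attach an outer collar to $H_\infty$.
By the Ehresmann--Thurston principle~\cite[Theorem~I.1.7.1]{CEG},
each nearby $\rho^{\varepsilon'}$ is the holonomy of a nearby developing map.
The immersion $f_{\varepsilon'}$ lifts through it to an embedded surface
close to the old boundary, and we cut along that surface.

To see that the set is closed, let $\varepsilon_i\to\varepsilon$,
and let $W_i$ be the corresponding hyperbolic handlebodies.
Their boundary data converge smoothly.
By Lemma~\ref{lem:collar}(2), they have embedded collars of a fixed width.
Since $\lambda_1<0$ for $f_\varepsilon$, moving the boundary inward by a small multiple of $u_1$
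increases the mean curvature.
So, for large $i$, the collar contains a parallel copy of the boundary
with mean curvature at least $1+\eta$, where $\eta>0$ is fixed.
By the Riccati equation, every point inside this surface
is within distance $\operatorname{arcoth}(1+\eta)$ of it.
Thus the $W_i$ have bounded diameter, and their volumes are bounded below.

Attach outer collars, with convergent metrics that are products near the new boundary,
and take doubles.
The Cheeger--Gromov compactness theorem applies to these closed manifolds.
After passing to a subsequence, the embeddings of the boundary collars converge as well.
Hence the $W_i$ converge smoothly to a compact hyperbolic manifold
with the boundary data of $f_\varepsilon$,
through diffeomorphisms that are isotopic to the identity on $S$.
So $H_\infty\prec f_\varepsilon$.

We take $f^\infty=f_\varepsilon$ for the given $\varepsilon$.
Since $|\varepsilon|$ is small for large $n$, we have $e_{\tau^\infty}(\infty)<1$.
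\end{proof}

\section{Proofs of Theorems~\ref{thm:orbifold} and~\ref{thm:main}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbifold}]
By Propositions~\ref{prop:count} and~\ref{prop:degree}(1),
$\Curve/\GG^+$ has exactly two components of degree $-1$.

Let $t\in\{\infty,r\}$.
For $f^t$ we have $\lambda_1<0<\lambda_2$, by Proposition~\ref{prop:index}.
The implicit function theorem therefore gives an arc of $\Curve$
that converges to $f^t$ as $h\to1$.
Since $\lambda_1<0$ on this arc, it is the initial end of a component $c_t$.
By Lemma~\ref{lem:continue}, its members $f$ satisfy $H_t\prec f$.
By Proposition~\ref{prop:degree}(2), $c_t$ has degree $-1$,
and its first minimal surface has $H_t$ on its lower side.

The components $c_\infty$ and $c_r$ are distinct in $\Curve/\GG^+$.
Otherwise $\tau^\infty=\gamma\tau^r$ for some $\gamma\in\GG^+$.
At this point both $e_\tau(\infty)$ and $e_\tau(\gamma r)$ are less than $1$.
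But $\gamma r\ne\infty$, because $r$ and $\infty$ are different cusps of $Y$,
and $e_\tau(s)e_\tau(s')\ge1$ for distinct slopes.

So $c_\infty$ and $c_r$ represent the two components of degree $-1$.
A reflection in $\GG$ permutes these two components.
Hence $c_\infty=\gamma c_t$ for some $t\in\{\infty,r\}$ and $\gamma\in\GG\setminus\GG^+$.
The element $\gamma$ reverses $\prec$,
and it sends the first minimal surface of $c_t$ to the last minimal surface of $c_\infty$.
Let $f$ and $f'$ be the first and last minimal surfaces of $c_\infty$.
By Lemma~\ref{lem:along}(3), we have
\[
H_\infty\prec f\prec f'\prec H_{\gamma t},
\]
where the middle relation is omitted if $f=f'$.

Gluing these regions gives a closed hyperbolic $3$-manifold with holonomy $\rho|_{\pi'}$
and fundamental group $\pi'/\ncl{\alpha_\infty,\alpha_{\gamma t}}$.
A closed hyperbolic manifold is complete, so its holonomy is discrete and faithful.
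Thus $\rho(\pi')$ is a cocompact lattice, and so is its finite extension $\rho(\pi_1(X))$.
The kernel of $\rho|_{\pi_1(X)}$ lies in $\pi'$.
It is therefore $\ncl{\alpha_\infty,\alpha_{\gamma t}}$.
This group is contained in $\ncl{\alpha_\infty,\alpha_r}$ by Lemma~\ref{lem:symmetry},
and the latter is contained in the kernel. So the two are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $\rho$ satisfies (Q1) and (Q2).
Let $G_n$ be the quotient of $G(r)$ by the $n$-th powers of the meridians.
By Theorem~\ref{thm:orbifold}, $\rho_n$ embeds $G_n$ as a cocompact lattice for all large $n$.
By Thurston's hyperbolic Dehn filling theorem~\cite[Chapter~5]{Thurston},
$G_n$ is also the group of a closed hyperbolic orbifold whose holonomy tends to $\rho_r$.
By Mostow rigidity, $\rho_n$ is conjugate to this holonomy or to its complex conjugate.
Letting $n\to\infty$, we see that $\rho$ has the character of $\rho_r$
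or of its complex conjugate.
Both are irreducible, so the conclusion follows.

Conversely, consider $\rho_r$.
The loops $\alpha_s$ with $s\in I$ are not null-homotopic~\cite{LS1}.
Only finitely many of them are peripheral,
and each free homotopy class contains at most two of them~\cite{LS3}.
The non-peripheral ones are loxodromic, which gives (Q1).
A hyperbolic manifold of finite volume has only finitely many closed geodesics
of bounded length, which gives (Q2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The compact set $I$ is disjoint from $\Lambda(\GG)$, so it contains no end invariant.
Hence $|\phi|$ is proper on $I$, and (Q2) holds.
If $\phi(s)\in(-2,2)$, then $\phi$ is bounded on the Farey neighbors of $s$,
and $s$ is an end invariant.
So this does not happen for $s\in I$.
The values $\pm2$ at non-peripheral slopes are excluded by hypothesis.
Thus (Q1) holds, and Theorem~\ref{thm:main} applies.
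\end{proof}

\end{document}
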